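# Two Is Optimal: Tight Bounds for Unsplittable Multicommodity Flows in Fully Planar Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multicommodity flow instance consists of an undirected supply graph $G$ with capacities and a graph $H$ of $k$ demands, the largest of which has value $d_{\max}$. The instance is *fully planar* if $G+H$ is planar. Let $\alpha$ be the least number such that every feasible fully planar instance can be routed with one path per demand while overloading no edge by more than $\alpha\,d_{\max}$. Alemán Espinosa, Kumar, Poremba, and Shepherd proved that $\alpha\in[\frac32,2]$. Their rounding does not control the cost of the flow.

We prove that $\alpha=2$. The lower bound holds for unit demands, uniform capacities, and series-parallel supply graphs. We also determine, up to constant factors, the overload needed when edges have costs. It is $\Theta(\log k)\,d_{\max}$ if the cost may not increase, and $\Theta(1/\varepsilon)\,d_{\max}$ if it may increase by a factor of $1+\varepsilon$.

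## 1 Introduction

Sending many commodities through one network at the same time is a classical problem of combinatorial optimization [Sch03, Part VII]. An instance $(G,u,H,d)$ has a *supply graph* $G$ with capacities $u$, and a *demand graph* $H$ on the same vertices. Each edge $h$ of $H$ asks for $d(h)$ units of flow between its ends. If a demand may be spread over several paths, then feasibility can be decided by linear programming.

**Unsplittable multicommodity flows.** In an *unsplittable* flow, every demand travels on one path. Deciding whether such a flow fits within the capacities is NP-complete even on two vertices joined by parallel edges. One therefore asks how much extra capacity makes a feasible instance routable unsplittably.

If all demands share a source, Dinitz, Garg, and Goemans [DGG99] proved that an extra $d_{\max}$ on every edge is enough, and this is best possible. With several sources, bounds of the form $\alpha\,d_{\max}$ are known for a few classes, and determining the best constant has proved difficult.

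- If $G$ is a cycle, this is the ring-loading problem [SSW98]. The constant lies between $\frac{11}{10}$ [Sku16] and $\frac54$ [RL26].
- If $G$ is outerplanar, a constant bound was found in [AK25]. Alemán Espinosa and Schlomberg [AS26] placed the constant between $\frac43$ and $2$.
- If $G+H$ is planar, Alemán Espinosa, Kumar, Poremba, and Shepherd [AKPS26] placed it between $\frac32$ and $2$.

This paper concerns the last class, the *fully planar* instances. Besides the gap in the constant, a second question about them has remained open. For planar single-source instances, one can round with overload $2d_{\max}$ without increasing a given linear cost [TVZ24]. As noted in [CNPS26], the rounding for fully planar instances has no cost guarantee.

### 1.1 Our Contributions

We answer both questions. Let $\alpha_{FP}$ be the best constant for fully planar instances. Our first result shows that the upper bound of [AKPS26] cannot be improved.

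**Theorem 1.1.** *For every $\varepsilon>0$ there is a feasible fully planar instance with a series-parallel supply graph, all demands equal to $1$, and all capacities equal to $1+\varepsilon$, in which every unsplittable flow puts at least three demands on some edge. Consequently, $\alpha_{FP}=2$.*

Our second result gives two rounding algorithms that control the cost. Neither needs to know the cost function.

**Theorem 1.2.** *Let $x$ be a flow in a fully planar instance with $k$ demands, and let $0<\varepsilon\le1$. One can sample in polynomial time unsplittable flows $y$ and $y'$ such that, for every supply edge $e$,*

*(i) $y(e)\le x(e)+\big(5+4\log_2(k+1)\big)d_{\max}$ always, and $\mathbb E[y(e)]\le x(e)$;*

*(ii) $y'(e)\le x(e)+\frac{63}{\varepsilon}d_{\max}$ always, and $\mathbb E[y'(e)]\le(1+\varepsilon)x(e)$.*

Hence, for any edge costs $c\ge0$, some outcome satisfies $c(y)\le c(x)$, and some outcome satisfies $c(y')\le(1+\varepsilon)c(x)$. Both overloads are optimal up to constant factors.

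**Theorem 1.3.** *For every $n\ge1$ there is a fully planar instance with a series-parallel supply graph, $k=2^n-1$ unit demands, costs $c\ge0$, and a feasible flow $x$, such that every unsplittable flow $y$ has the following properties.*

*(i) If $c(y)\le c(x)$, then $y(e)\ge u(e)+\frac12\log_2(k+1)$ for some edge $e$.*

*(ii) If $n=\lceil 1/(48\varepsilon^2)\rceil$ and $c(y)\le(1+\varepsilon)c(x)$, then $y(e)\ge u(e)+\frac1{60\varepsilon}$ for some edge $e$.*

In particular, no constant overload suffices for cost-preserving rounding, in contrast to the planar single-source case.

### 1.2 Related Work

Poremba and Shepherd [PS26] introduced stellar-planar instances, which include both fully planar and planar single-source instances. They bounded the overload by $6d_{\max}$ through a reduction to the fully planar case. Theorem 1.1 gives a lower bound of $2d_{\max}$ for their class. Chekuri, Naves, Poremba, and Shepherd [CNPS26] showed that strongly uncrossed planar flows can be made unsplittable with load below $2u+d_{\max}$.

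Costs have mostly been studied for directed graphs. Goemans conjectured that the theorem of [DGG99] can be made cost-preserving. This was refuted in 2026; see [GXLL26] for an account. Cost-preserving rounding is possible with overload $d_{\max}$ in series-parallel digraphs [MSW25], with $2d_{\max}$ in planar single-source instances [TVZ24], and with $O(\log k)\,d_{\max}$ in all single-source instances [SS26]. The instances of Theorem 1.3 have many sources, so they do not bear on the single-source problem.

### 1.3 The Cut-Condition

An instance satisfies the *cut-condition* if no cut separates more demand than its capacity. Seymour [Sey81] proved that this condition characterizes feasibility for fully planar instances. He also proved that an integral flow exists if, in addition, $u$ and $d$ are integral and their total is even at every vertex.

For unit demands, this gives a routing with load at most $\lceil u(e)\rceil+1$ on every edge. One rounds the capacities up and then repairs the parities by adding one unit along a $T$-join of $G$ (compare [KP92]). Each step adds up to one unit, and it is natural to suspect that the two losses need not occur together. Theorem 1.1 shows that they can be forced together.

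### 1.4 Technical Contributions and Overview

Both lower bounds use one recursively defined graph with two terminals. Each level of the recursion adds one edge to the minimum cuts between the terminals. However the demands are routed, we can choose such a cut, level by level, so that a demand of each level crosses it twice. After $n$ levels, the cut has $n+1$ edges and is crossed $2n$ times. Three more demands between the terminals then force a load of $3$. Fractionally, those three demands add only $3/(n+1)$ to each edge.

For the upper bounds, we represent the flow by a laminar family of regions of the plane, as in [MNS86, HMMSV21, GKS22]. We repeatedly pair up the regions of each demand and keep one from each pair. This is the halving method of Lovász, Spencer, and Vesztergombi [LSV86]; for its use with costs, see [TVZ24, STVZ26].

The difficulty comes from pairs of *disjoint* regions. Whichever region is kept, the error rises inside one of them, and such errors accumulate under nesting. A heavy-path argument [ST83] limits the accumulation to $O(\log k)$.

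To remove the dependence on $k$, we use the fact that the union of such a pair is bounded by supply edges only. When the error is about to leave an interval of length $L$, we divert a few enclosing paths along this boundary. We track the error by a random walk with the Metropolis rule [MRRTT53], which keeps it exactly uniform on the interval. Diversions are therefore rare, and they raise expected loads by a factor of only $1+O(d_{\max}/L)$.

## 2 Preliminaries and Notation

Graphs are undirected and loopless, and may have parallel edges. Paths are simple. We write $\triangle$ for symmetric difference.

### 2.1 Multicommodity Flows

We assume that all demand values are positive, and set $k=|E(H)|$ and $d_{\max}=\max_h d(h)$. A *flow* $x$ assigns, for each demand $h$, nonnegative weights of total $d(h)$ to the paths of $G$ between the ends of $h$. The *load* $x(e)$ is the total weight of the paths through $e$.

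A flow is *feasible* if $x(e)\le u(e)$ for all $e\in E(G)$, and an instance is feasible if it has such a flow. A flow is *unsplittable* if it uses one path for each demand. Given costs $c:E(G)\to\mathbb R_{\ge0}$, we write $c(x)=\sum_e c(e)x(e)$.

### 2.2 Fully Planar Instances

We use the following theorem only for the inequality $\alpha_{FP}\le2$.

**Theorem 2.1** ([AKPS26]). *If $G+H$ is planar and $(G,u,H,d)$ is feasible, then there is an unsplittable flow $y$ with $y(e)\le u(e)+2d_{\max}$ for all $e\in E(G)$.*

Fix a plane drawing of $G+H$. Let $\Phi$ be its set of faces and $f_\infty$ the unbounded face. The *sides* of an edge are the faces to its left and right. For $X\subseteq\Phi$, let $\partial X$ be the set of edges of $G+H$ with exactly one side in $X$. Every vertex meets an even number of edges of $\partial X$, and $\partial(X\triangle Y)=\partial X\triangle\partial Y$.

**Definition 2.2** (Regions). A set $X\subseteq\Phi\setminus\{f_\infty\}$ is an *$h$-region* if $\partial X\cap E(H)=\{h\}$. It is *neutral* if $\partial X\cap E(H)=\emptyset$.

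If $P$ is a path for $h$, then the faces inside the cycle $P+h$ form an $h$-region with boundary $P+h$. Conversely, if $X$ is an $h$-region, then $h$ lies on a cycle in $\partial X$. So $\partial X-h$ contains a path of $G$ between the ends of $h$.

A *family* $\mathcal F$ is a finite list of regions with positive weights $w(X)$, repetitions allowed, in which the $h$-regions have total weight $d(h)$ for every $h$. Its *load* on a supply edge $e$ is
$$\ell_{\mathcal F}(e)=\sum_{X\in\mathcal F:\ e\in\partial X}w(X).$$
It is *laminar* if any two members are disjoint or one contains the other. The next lemma is a standard uncrossing statement (see [HMMSV21, GKS22]). Appendix A proves it in the form we need.

**Lemma 2.3.** *Given a flow $x$, one can find in polynomial time a laminar family $\mathcal L$ of distinct regions with $\ell_{\mathcal L}(e)\le x(e)$ for all $e\in E(G)$.*

## 3 Optimal Lower Bound for Fully Planar Instances

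Section 3.1 describes the graph behind both of our lower bounds. Section 3.2 proves Theorem 1.1.

### 3.1 The Graphs $B_n$

The graph $B_0$ is a single *base edge* between two *terminals*, and has no demands. For $n\ge1$, we build $B_n$ with terminals $s,t$ as follows.

1. Take two copies of $B_{n-1}$ with their demands, one with terminals $s,v$ and one with terminals $v,t$. They share only $v$. We call them the *halves*.
2. Add a vertex $m$ and supply edges $sm$ and $mt$. The path $s,m,t$ is the *chord*.
3. Add a unit demand $\{m,v\}$.

```
                  m
              /   :   \
          /       :       \
      s --[half]--v--[half]-- t
```
*Figure 1: The graph $B_n$. The dotted line is the demand $\{m,v\}$.*

A copy of $B_j$ that arises in this recursion is a *piece of height $j$*. A piece meets the rest of $B_n$ only in its terminals, and the middle vertex of every chord has degree two in the supply graph.

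The $2^n$ base edges form an $s$-$t$ path $Q_0$. For $1\le j\le n$, the chords of the $2^{n-j}$ pieces of height $j$ form an $s$-$t$ path $Q_j$. The paths $Q_0,\dots,Q_n$ partition the supply edges. There are $2^n-1$ demands, one for each piece of positive height.

**Lemma 3.1.** *The supply graph $B_n$ is series-parallel. Together with its demands and any number of edges $st$, it is planar.*

*Proof.* The construction uses only series and parallel compositions. We prove planarity by induction, the case $n=0$ being clear. Draw the complete graph on $\{s,m,t,v\}$ in the plane. By induction, each half with its demands is planar after adding an edge between its terminals. So the halves can be drawn in place of the edges $sv$ and $vt$. The edge $mv$ becomes the new demand, and $st$ can be replaced by any number of parallel edges. ∎

**Lemma 3.2.** *Consider a piece of positive height with terminals $s',t'$ and demand $\{m,v\}$. Every $m$-$v$ path in $B_n$ starts with an edge of the chord of this piece. It ends with a subpath that lies in one half of the piece and joins the terminals of that half.*

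*Proof.* The only edges at $m$ are those of the chord. All edges at $v$ lie in the two halves. Followed backwards from $v$, the path therefore enters a half. It can leave this half only through its other terminal, and it must leave because $m$ lies in neither half. ∎

Given a path for the demand of a piece, we call the half in Lemma 3.2 its *chosen half*.

### 3.2 Proof of Theorem 1.1

**Lemma 3.3.** *Fix a path in $B_n$ for every demand of $B_n$. Then every piece of height $j$ contains a set $K$ of $j+1$ edges such that*

*(a) every path in the piece between its terminals uses an edge of $K$, and*

*(b) the paths of the demands inside the piece use edges of $K$ at least $2j$ times in total.*

*Proof.* For $j=0$, take the base edge. For $j\ge1$, let $P$ be the path of the demand $\{m,v\}$ of the piece, and let $e$ be its first edge. Let $K'$ be the set given by induction for the chosen half, and put $K=K'\cup\{e\}$.

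A path in the piece between its terminals either is the chord or traverses both halves. It uses $e$ in the first case and an edge of $K'$ in the second. This proves (a).

The demands inside the chosen half use $K'$ at least $2(j-1)$ times. The path $P$ uses $e$. By Lemma 3.2 and property (a) for $K'$, it also uses an edge of $K'$. This proves (b). ∎

*Proof of Theorem 1.1.* Choose $n$ with $3/(n+1)\le\varepsilon$. Take $B_n$ with its demands, add three unit demands $\{s,t\}$, and give every supply edge capacity $1+\varepsilon$. By Lemma 3.1, the instance is fully planar.

We first construct a feasible flow. Consider a piece of height $j\ge1$ with terminals $s',t'$ and demand $\{m,v\}$. Send half a unit along $ms'$ and then along $Q_{j-1}$ to $v$. Send the other half along $mt'$ and then along $Q_{j-1}$ to $v$.

An edge of $Q_j$ receives at most $\frac12$ from the demands of height $j$, at most $\frac12$ from those of height $j+1$, and nothing from the other pieces. Now spread the three added demands evenly over $Q_0,\dots,Q_n$. Every edge has load at most $1+3/(n+1)\le1+\varepsilon$, so the instance is feasible.

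Next, let $y$ be an unsplittable flow, and let $K$ be the set given by Lemma 3.3 for the whole of $B_n$. Each of the three added demands uses an edge of $K$. Hence
$$\sum_{e\in K}y(e)\ \ge\ 2n+3\ >\ 2|K|.$$
Loads are integers, so some edge has load at least $3$. Its overload is at least $2-\varepsilon$, and $d_{\max}=1$. Thus $\alpha_{FP}\ge2$, and Theorem 2.1 gives equality. ∎

## 4 Upper Bounds for Fully Planar Instances with Costs

We now prove Theorem 1.2. Section 4.1 sets up the halving scheme. Section 4.2 proves part (i) as a warm-up, and Section 4.3 proves part (ii).

### 4.1 Uniform Families and Pairs

A family is *$j$-uniform* if it is laminar and every demand $h$ has exactly $2^j$ members, each of weight $d(h)/2^j$. A $0$-uniform family yields an unsplittable flow of no larger load, by taking a path in the boundary of each region. We start from a uniform family and lower $j$ one step at a time.

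**Lemma 4.1.** *Given a flow $x$, one can sample a $J$-uniform family $\mathcal F$, with $2^J\le4|\Phi|$, such that for every supply edge $e$ we have $\ell_{\mathcal F}(e)\le x(e)+d_{\max}$ always and $\mathbb E[\ell_{\mathcal F}(e)]\le x(e)$.*

*Proof.* Take $\mathcal L$ from Lemma 2.3. By laminarity, $|\mathcal L|\le2|\Phi|$. Let $J$ be least with $2^J\ge|\mathcal L|$.

For each demand $h$, partition $[0,d(h))$ into intervals whose lengths are the weights of the $h$-regions. Pick $\theta$ uniformly from $[0,d(h)/2^J)$. For $i=0,\dots,2^J-1$, take a copy of the region whose interval contains $\theta+i\,d(h)/2^J$.

The total weight of each region is preserved in expectation, and changes by less than $d_{\max}/2^J$. So each load rises by at most $|\mathcal L|\,d_{\max}/2^J\le d_{\max}$. ∎

For the halving step, fix a $j$-uniform family $\mathcal F$ with $j\ge1$. Put $W=d_{\max}/2^j$, which bounds the weight of every member.

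**The tree $T$.** Arrange the members by inclusion in a tree $T$ with an added root $\rho$, breaking ties between equal sets in a fixed order. For every face $f$ there is a node $\nu(f)$ such that the members containing $f$ are exactly those on the path from $\nu(f)$ to $\rho$. Let $D(v)$ be the total weight of the members on the path from $v$ to $\rho$, including $v$.

**Pairs.** Let $h$ be a demand with sides $a,b$. A member is an $h$-region exactly when it contains one of $a,b$ but not the other. So the $h$-regions form two vertical paths in $T$, one of which may be empty. These start at $\nu(a)$ and $\nu(b)$ and stop just below their lowest common ancestor.

On each path, pair consecutive members starting from the bottom. The total number is even, so either nothing is left or the two top members are left. In the latter case, pair these two. We obtain two kinds of pairs.

- A *nested pair* consists of an *upper* member and one of its children, the *lower* member. Its *base* is the parent of the upper member.
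- A *split pair* consists of two siblings $X,Y$. Its *base* is their parent. The sets $X,Y$ are disjoint regions of the same demand, so $X\cup Y$ is neutral.

The two members of a pair have the same weight, which we call the weight of the pair. There are at most $k$ split pairs.

**The tree $T'$.** Let $T'$ be the tree on the same nodes in which both members of every pair are children of its base. A step in $T'$ from a lower member to its base skips exactly the upper partner, and all other steps are steps of $T$. This gives the following fact.

**Fact 4.2.** *The members containing a face $f$ are those on the path in $T'$ from $\nu(f)$ to $\rho$, together with the upper partners of the lower members on this path.*

### 4.2 Warm Up: No Loss in Cost

**Lemma 4.3.** *One can sample a $(j-1)$-uniform family $\mathcal F'$ such that for every supply edge $e$ we have $\mathbb E[\ell_{\mathcal F'}(e)]=\ell_{\mathcal F}(e)$ and, always,*
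$$\ell_{\mathcal F'}(e)\le\ell_{\mathcal F}(e)+4\big(1+\log_2(k+1)\big)W.$$

*Proof.* We select one member of each pair, double its weight, and discard the other. The result is $(j-1)$-uniform. Let $\varphi(v)$ be the resulting change in $D(v)$. Then $\varphi(\rho)=0$. For a pair with base $z$ and weight $w$, a lower member $v$ has $\varphi(v)=\varphi(z)$. Any other member has $\varphi(v)=\varphi(z)+w$ if it is selected, and $\varphi(v)=\varphi(z)-w$ if not.

Let $q(v)$ be the number of split pairs strictly below $v$ in $T'$. In each split pair, call a member with the larger value of $q$ *heavy* and the other *light*. A light member $v$ with base $z$ satisfies $q(z)+1\ge2(q(v)+1)$. So every path from the root of $T'$ has at most $\log_2(k+1)$ light members.

Make the selections from the top down. In each pair, let $v$ be the upper or the heavy member, and select $v$ if and only if $\varphi(z)\le0$. Then $|\varphi(v)|\le\max\{|\varphi(z)|,W\}$. At a light member, $|\varphi|$ grows by at most $W$. Hence $|\varphi|\le(1+\log_2(k+1))W$ everywhere.

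The opposite selection has the function $-\varphi$. Output one of the two selections with probability $\frac12$ each, so that all weights are preserved in expectation. Finally, let $e$ have sides $f,f'$, and let $\tau$ be the lowest common ancestor of $\nu(f)$ and $\nu(f')$ in $T$. The load of $e$ changes by $\pm\big(\varphi(\nu(f))+\varphi(\nu(f'))-2\varphi(\tau)\big)$, which gives the bound. ∎

*Proof of Theorem 1.2(i).* Apply Lemma 4.1, and then Lemma 4.3 for $j=J,\dots,1$. Expected loads stay at most $x(e)$. The values of $W$ sum to less than $d_{\max}$, so the overload is at most $d_{\max}+4(1+\log_2(k+1))d_{\max}$. ∎

### 4.3 Proof of Theorem 1.2(ii)

We replace Lemma 4.3 by a halving step that may also reshape the selected regions.

**Lemma 4.4.** *For every $L\ge W$, one can sample a $(j-1)$-uniform family $\mathcal F'$ such that for every supply edge $e$,*
$$\ell_{\mathcal F'}(e)\le\ell_{\mathcal F}(e)+2L+8W\ \text{ always},\qquad \mathbb E[\ell_{\mathcal F'}(e)]\le\Big(1+\frac{3W}{L}\Big)\ell_{\mathcal F}(e).$$

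*Proof.* We give the construction first and then verify it in four claims. Throughout the proof, "below" and "subtree" refer to $T'$.

**Offsets.** For each pair, an independent fair coin *nominates* one of its members. Choose $\psi(\rho)$ uniformly from $[0,L]$, independently of the coins. For a member $v$ of a pair with base $z$ and weight $w$, define $\psi(v)$ as follows.

- If $v$ is a lower member, set $\psi(v)=\psi(z)$.
- Otherwise, propose $\psi(z)+w$ if $v$ is nominated, and $\psi(z)-w$ if it is not. Let $\psi(v)$ be the proposal if it lies in $[0,L]$, and let $\psi(v)=\psi(z)$ if it does not.

Every $\psi(v)$ is uniform on $[0,L]$. Indeed, $\psi(z)$ is independent of the coin of the pair. If $\psi(z)$ is uniform, then in the second case the density of $\psi(v)$ at $r\in[0,L]$ is
$$\frac1{2L}\big(\mathbf 1[r\ge w]+\mathbf 1[r>L-w]\big)+\frac1{2L}\big(\mathbf 1[r\le L-w]+\mathbf 1[r<w]\big)=\frac1L.$$
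Call the pair *blocked* if $\psi(z)>L-w$. This event has probability $w/L$ and is independent of the coin of the pair.

**Selection.** In a blocked nested pair, select the lower member. In every other pair, select the nominated member. A selected member $U$ is *received* by the node $U$, and also by its lower partner if $U$ is an upper member. By Fact 4.2, a face $f$ lies in $U$ exactly when $\nu(f)$ is in the subtree of a node that receives $U$.

**Slots.** The *level* of a node is $\eta(v)=D(v)+\psi(v)$. For a member $v$ of a pair with base $z$ and weight $w$, we have $D(v)\ge D(z)+w$ and $\psi(v)\ge\psi(z)-w$. So levels never decrease as we move down $T'$.

The *floor* of such a pair $p$ is
$$\lambda(p)=\begin{cases}\eta(z)-w&\text{if $p$ is a blocked split pair,}\\ \eta(z)&\text{otherwise.}\end{cases}$$
Its selected member $U$ gets the *slot* $I(U)=(\lambda(p),\lambda(p)+2w]$.

Every node that receives $U$ has level $\lambda(p)+2w$. To see this, note that a lower member has level $\eta(z)+2w$. So does the nominated upper or split member of a pair that is not blocked. The nominated member of a blocked split pair has level $\eta(z)+w$.

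**Stacks.** We define a set $S(v)$ of selected members for every node, starting with $S(\rho)=\emptyset$. For a pair $p$ with base $z$ and selected member $U$, let
$$S^-(p)=\{V\in S(z): I(V)\subseteq(-\infty,\lambda(p)]\}.$$
The members of $S(z)\setminus S^-(p)$ are *dropped at $p$*. For each member $v$ of $p$, set $S(v)=S^-(p)\cup\{U\}$ if $v$ receives $U$, and $S(v)=S^-(p)$ otherwise.

By induction,
$$\text{the slots of the members of $S(v)$ are pairwise disjoint and lie in }(-\infty,\eta(v)].\tag{1}$$
In particular, members are dropped only at blocked split pairs.

For each selected member $U$, put
$$U^*=\{f\in\Phi: U\in S(\nu(f))\}.$$
Let $\mathcal F'$ consist of the sets $U^*$ with weights $2w(U)$. The weight of $U^*$ is thus the length of $I(U)$.

**Claim 4.5.** *If $U$ is an $h$-region, then so is $U^*$. Moreover, $\partial U^*$ is contained in the union of $\partial U$ and the sets $\partial X\cup\partial Y$, taken over the split pairs $\{X,Y\}$ at which $U$ is dropped.*

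*Proof.* A face $f\in U$ is missing from $U^*$ exactly when $\nu(f)$ lies in the subtree of a member of a pair at which $U$ is dropped. So $U^*$ arises from $U$ by removing $X\cup Y$ for each such pair $\{X,Y\}$. These sets are contained in $U$. They are pairwise disjoint, because a dropped member never returns further down. Hence $\partial U^*$ is the symmetric difference of $\partial U$ and the sets $\partial(X\cup Y)$. The latter contain no demand edge. ◁

**Claim 4.6.** *The family $\mathcal F'$ is laminar.*

*Proof.* Suppose that $U\ne V$ are selected and $U^*\cap V^*\neq\emptyset$. Then both belong to some $S(v)$. Say that, on the path from $\rho$ to $v$, the member $U$ is received first, and $V$ is received later at a pair $p$. Then $U\in S^-(p)$. So $U$ is present at every node that receives $V$, and $I(U)$ lies to the left of $I(V)$. Whenever $U$ is dropped further down, $V$ is dropped too if it is still present. Thus $V^*\subseteq U^*$. ◁

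By these two claims, $\mathcal F'$ is $(j-1)$-uniform. It remains to bound the load of a supply edge $e$.

**Claim 4.7.** *We always have $\ell_{\mathcal F'}(e)\le\ell_{\mathcal F}(e)+2L+8W$.*

*Proof.* Let $e$ have sides $f,f'$, and put $v=\nu(f)$ and $v'=\nu(f')$. Let $\tau$ be their lowest common ancestor in $T'$. The new load of $e$ is the total slot length of $S(v)\triangle S(v')$.

Every pair whose base lies in the subtree of $\tau$ has floor at least $\eta(\tau)-W$. So the members of $S(\tau)$ whose slots lie in $(-\infty,\eta(\tau)-W]$ belong to both $S(v)$ and $S(v')$. Every other member of $S(v)$ has a slot that reaches beyond $\eta(\tau)-W$.

Slots have length at most $2W$. By (1), the slots of $S(v)\setminus S(v')$ are therefore disjoint subsets of $(\eta(\tau)-3W,\eta(v)]$. The same holds with $v$ and $v'$ exchanged. Since $0\le\psi\le L$,
$$\ell_{\mathcal F'}(e)\le\eta(v)+\eta(v')-2\eta(\tau)+6W\le D(v)+D(v')-2D(\tau)+2L+6W.$$

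By Fact 4.2, the members of $\mathcal F$ that contain both $f$ and $f'$ are those counted in $D(\tau)$ and at most one more. The extra one occurs when the paths from $\tau$ to $v$ and $v'$ begin with the two members of one nested pair. Hence
$$\ell_{\mathcal F}(e)\ge D(v)+D(v')-2D(\tau)-2W,$$
and the claim follows. ◁

**Claim 4.8.** *We have $\mathbb E[\ell_{\mathcal F'}(e)]\le(1+3W/L)\,\ell_{\mathcal F}(e)$.*

*Proof.* Write $\chi(X)=\mathbf 1[e\in\partial X]$. Consider a blocked split pair with base $z$ and weight $w$. By (1), the members dropped there have disjoint slots inside $(\eta(z)-w-2W,\eta(z)]$. Their total new weight is thus at most $3W$. Claim 4.5 now gives
$$\ell_{\mathcal F'}(e)\le\sum_{U\text{ selected}}2w(U)\chi(U)+\sum_{\{X,Y\}\text{ blocked split}}3W\big(\chi(X)+\chi(Y)\big).$$

Take a pair $\{X,Y\}$ of weight $w$. It contributes $w(\chi(X)+\chi(Y))$ to $\ell_{\mathcal F}(e)$. We compare this with its expected contribution to the right-hand side.

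- If the pair is nested, each member is selected with probability at most $\frac12(1+w/L)$. The contribution grows by a factor of at most $1+W/L$.
- If the pair is split, each member is selected with probability $\frac12$, and the pair is blocked with probability $w/L$. The contribution grows by a factor of $1+3W/L$.

Summing over all pairs proves the claim. ◁

This completes the proof of Lemma 4.4. ∎

*Proof of Theorem 1.2(ii).* Apply Lemma 4.1, and then Lemma 4.4 for $j=J,\dots,1$, with
$$W_j=2^{-j}d_{\max},\qquad L_j=\frac{11}{\varepsilon}\,2^{-j/2}d_{\max}.$$
Note that $L_j\ge W_j$ and $\sum_{j\ge1}2^{-j/2}=1+\sqrt2$. The overload is at most
$$d_{\max}+\sum_{j\ge1}(2L_j+8W_j)=\Big(9+\frac{22(1+\sqrt2)}{\varepsilon}\Big)d_{\max}\le\frac{63}{\varepsilon}d_{\max}.$$
The expected load of $e$ is at most $x(e)$ times
$$\prod_{j\ge1}\Big(1+\frac{3W_j}{L_j}\Big)\le\exp\Big(\frac{3(1+\sqrt2)}{11}\,\varepsilon\Big)\le2^{\varepsilon}\le1+\varepsilon.\qquad∎$$

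In both parts of the theorem, every family has at most $4k|\Phi|$ members, and each halving step is one pass down a tree. So both algorithms run in polynomial time.

## 5 Lower Bounds for Fully Planar Instances with Costs

We return to $B_n$ with its $2^n-1$ demands, but use a different fractional flow. The instance is fully planar by Lemma 3.1.

**Costs.** The base edges cost $0$. For $j\ge1$, each edge of $Q_j$ costs $2^j$.

**Flow.** For a piece with terminals $s',t'$ and demand $\{m,v\}$, the flow $x$ sends half a unit along $ms'$ and then along $Q_0$ to $v$. It sends the other half along $mt'$ and then along $Q_0$ to $v$.

**Capacities.** We set $u(e)=x(e)$. This is $\frac12$ on every chord edge and $\frac n2$ on every base edge.

A demand of height $j$ pays $2^j$ in $x$, so $c(x)=n2^n$.

Fix an unsplittable flow $y$. For a base edge $b$, let $N(b)$ be the number of demands whose chosen half contains $b$. Let $M(b)$ be the number of these demands whose path avoids $b$. Then
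$$y(b)\ge N(b)-M(b).\tag{2}$$

**Lemma 5.1.** *We have $c(y)\ge c(x)+2\sum_bM(b)$, where the sum is over the base edges.*

*Proof.* Consider the path of a demand of height $j$. Its first edge costs $2^j$, which is what the demand pays in $x$. Let $P$ be its final subpath between the terminals of the chosen half, as in Lemma 3.2.

Middle vertices of chords have degree two, so $P$ consists of base edges and whole chords. Say that a chord *spans* the base edges of its piece. For each base edge $b$ of the chosen half, $P$ must pass from the part of $Q_0$ on one side of $b$ to the part on the other side. So $P$ uses either $b$ or a chord that spans $b$.

A chord of height $i$ spans $2^i$ base edges and costs $2\cdot2^i$. The cost of $P$ is therefore at least twice the number of base edges of the chosen half that $P$ avoids. Summing over the demands proves the lemma. ∎

*Proof of Theorem 1.3.* (i) If $c(y)\le c(x)$, then $M$ vanishes by Lemma 5.1. Start with the whole of $B_n$ and repeatedly pass to the chosen half. We reach a base edge $b$ with $N(b)=n$. By (2),
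$$y(b)\ge n=u(b)+\tfrac12\log_2(k+1).$$

(ii) Let $\gamma=\max_e\,(y(e)-u(e))$. The first edge of any demand's path has capacity $\frac12$, so $\gamma\ge\frac12$. This settles the case $\varepsilon\ge\frac1{30}$.

For smaller $\varepsilon$, pick a uniformly random base edge $b$ by repeatedly passing to a random half. At each step we enter the chosen half with probability $\frac12$, whatever happened before. Thus $R=2N(b)-n$ is distributed as a sum of $n$ independent random signs. We have $\mathbb E R^2=n$ and $\mathbb E R^4\le3n^2$, so Hölder's inequality gives
$$\mathbb E|R|\ge\frac{(\mathbb E R^2)^{3/2}}{(\mathbb E R^4)^{1/2}}\ge\sqrt{n/3}.$$

By (2), $M(b)\ge R/2-\gamma$. We use this when $R>0$, and $M(b)\ge0$ otherwise. Since $R$ is symmetric,
$$\mathbb E M(b)\ge\tfrac14\,\mathbb E|R|-\tfrac12\gamma.$$
On the other hand, Lemma 5.1 and $c(y)\le(1+\varepsilon)n2^n$ give $\mathbb E M(b)\le\varepsilon n/2$. For $n=\lceil1/(48\varepsilon^2)\rceil$ and $\varepsilon<\frac1{30}$, we conclude that
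$$\gamma\ge\sqrt{n/12}-\varepsilon n\ge\frac1{24\varepsilon}-\frac1{48\varepsilon}-\varepsilon\ge\frac1{60\varepsilon}.\qquad∎$$

## A Omitted Proof from Section 2

*Proof of Lemma 2.3.* Consider all nonnegative weightings $w$ of regions that give total weight $d(h)$ to the $h$-regions for every $h$, and have load at most $x(e)$ on every supply edge. The paths of $x$ provide one such weighting. Choose one that minimizes $\sum_Xw(X)\,|X|\,|\Phi\setminus X|$. We show that its support is laminar.

Suppose that the support contains an $h$-region $X$ and a $g$-region $Y$ that violate laminarity. Then the four sets
$$I=X\cap Y,\qquad A=X\setminus Y,\qquad B=Y\setminus X,\qquad O=\Phi\setminus(X\cup Y)$$
are nonempty; note that $f_\infty\in O$. Every demand other than $h$ and $g$ has both sides in one of these sets. The table lists all possible positions of the sides of $h$ and $g$. In each case it gives two sets, an $h$-region and a $g$-region, that replace $X$ and $Y$.

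| Case | Sides of $h$ | Sides of $g$ | New $h$-region | New $g$-region |
|---|---|---|---|---|
| $g=h$ | $I,O$ | $I,O$ | $X\cap Y$ | $X\cup Y$ |
| $g=h$ | $A,B$ | $A,B$ | $A$ | $B$ |
| $g\ne h$ | $I,B$ | $B,O$ | $X\cap Y$ | $X\cup Y$ |
| $g\ne h$ | $A,O$ | $I,A$ | $X\cup Y$ | $X\cap Y$ |
| $g\ne h$ | $I,B$ | $I,A$ | $B$ | $A$ |
| $g\ne h$ | $A,O$ | $B,O$ | $A$ | $B$ |

Move a small positive weight from each of $X$ and $Y$ to the corresponding new region. No load increases, because cut functions are submodular and posimodular. Per unit of weight moved, the objective falls by $2|A||B|$ if we use $X\cap Y$ and $X\cup Y$, and by $2|I||O|$ if we use $A$ and $B$. This contradicts minimality.

The minimization is a linear program with polynomially many constraints. Separation for its dual asks, given a demand $h$ and multipliers $\pi\ge0$, for an $h$-region $X$ that minimizes
$$\sum_{e\in\partial X\cap E(G)}\pi(e)+|X|\,|\Phi\setminus X|.$$
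This is a minimum cut problem between the two sides of $h$. The graph has vertex set $\Phi$, a unit-weight edge between any two faces, and an edge of weight $\pi(e)$ between the sides of each supply edge $e$. The two sides of every other demand are identified, and $X$ is the shore that avoids $f_\infty$. Hence the ellipsoid method finds an optimal solution in polynomial time [GLS88]. ∎
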